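\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\mypar}[1]{\vspace{0.05in}\noindent{\bf #1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\done}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Cooperative Convex Optimization in Networked Systems: The Exact Worst Case of Augmented Lagrangian Gossiping under Arbitrary Link Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The augmented Lagrangian gossiping algorithm (\textbf{AL--G}) of Jakoveti\'c, Xavier, and Moura updates its primal variables by a nonlinear Gauss--Seidel method, in an order dictated by clock ticks and link failures. Their main theorem gives almost sure convergence, with no rate, when this order is independent and identically distributed (i.i.d.). We determine the exact worst-case error of the method for every weighted graph, every order of updates, and every number of steps. It equals $R^2/(2\Theta)$, where $R$ is the initial distance in the block-maximum norm and $\Theta$ is an explicit number that we call the effective length of the order. The costs may be nonsmooth and constrained, with any prescribed moduli of strong convexity, zero included. We compute the smallest $\Theta$ among all orders with $T$ epochs, where an epoch is a stretch of any length in which each variable is updated. For \textbf{AL--G} with penalty $\rho$ on a network $G$ with $M$ links, the resulting bound is $\rho(5M+\mathrm{maxcut}(G))R^2/(4T)$. We also find the almost sure growth of $\Theta$ for i.i.d.\ orders. Finally, when one constraint set is bounded, the overall primal-dual method converges under arbitrary failures if the number of epochs per dual update tends to infinity, however slowly.
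\end{abstract}
\noindent\textbf{Keywords:} Distributed algorithm, convex optimization, augmented Lagrangian, nonlinear Gauss--Seidel, worst-case analysis

\section{Introduction}
Networks of sensors or agents often have to reach a common decision without a coordinator, over links that lose packets. A standard model for this task is
\begin{equation}\label{eq:problem}
\begin{array}{ll}
\mbox{minimize} & \sum_{i=1}^N f_i(x)\\
\mbox{subject to} & x\in\mathcal X_i,\quad i=1,\dots,N,
\end{array}
\end{equation}
where only node $i$ knows the convex cost $f_i$ and the closed convex set $\mathcal X_i$.

Jakoveti\'c, Xavier, and Moura~\cite{JXM} solve~\eqref{eq:problem} by a method of multipliers called \textbf{AL--G}. Its inner loop, P--AL--G, minimizes the augmented Lagrangian $L$ over one block of variables at a time. Their main theorem \cite[Theorem~4]{JXM} assumes that the costs are coercive, that block-optimal points are optimal, and that the updated blocks are i.i.d. It concludes that, almost surely (a.s.), the iterates $z(k)$ approach the solution set and $L(z(k))$ tends to the optimal value. It gives no rate, and it does not cover bursty or adversarial failures.

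We replace this theorem by an exact statement about each individual run. To a finite sequence $\sigma=(v_1,\dots,v_K)$ of updated blocks we attach a number $\Theta(\sigma)$, computed by linear algebra from the graph, from $\sigma$, and from the strong convexity moduli, if there are any. Theorem~\ref{thm:main} shows that
\begin{equation}\label{eq:headline}
\max\ \big(L(z(K))-\min L\big)=\frac{R^2}{2\,\Theta(\sigma)} .
\end{equation}
The maximum is over all convex block costs and all starting points whose blocks lie within distance $R$ of the blocks of a minimizer. Theorem~\ref{thm:length} finds the worst order with a given number of epochs, on every graph, and the exact asymptotics of $\Theta$ for i.i.d.\ orders. It follows that the iterates converge to a single minimizer whenever one exists and each block is updated infinitely often. None of the three hypotheses above is needed.

\mypar{Comparison with existing work} Results on Gauss--Seidel methods differ in the orders they allow and in how precise their conclusions are. Most of the works below treat more general couplings between blocks than we do. We use the fact that, in a network, the coupling is a graph Laplacian.

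\mypar{Random and cyclic orders} For i.i.d.\ orders, $O(1/k)$ bounds in expectation were proved in~\cite{Nesterov,RT}. They were sharpened to $o(1/k)$ in~\cite{LW,SV}, and \cite{SV} also proves a.s.\ convergence of the iterates. These works already strengthen \cite[Theorem~4]{JXM} within its own probabilistic model. Markov orders are treated in~\cite{Markov}, with constants that involve the mixing time. Cyclic and essentially cyclic orders are treated in~\cite{BT,Hong}, with constants that involve the period and the radius of a sublevel set.

\mypar{Arbitrary orders} Asymptotic convergence of relaxation methods with no bound on the period is classical for duals of strictly convex problems~\cite{BE,Kiwiel}. Close to our setting, Wu et al.~\cite{Wu} study penalized consensus problems and also allow delays, which we do not. They prove convergence for strongly convex costs under total asynchrony and for convex costs under bounded asynchrony. Their rates require both strong convexity and bounded asynchrony.

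\mypar{Exact worst-case analysis} Exact bounds are known for the gradient method~\cite{DT} and the proximal point method~\cite{THG}. Their unit-step cases are instances of~\eqref{eq:headline} on a graph with one edge. For cyclic block methods, Kamri et al.~\cite{Kamri} compute numerical upper bounds by semidefinite programming. Park~\cite{Park} gives a variational identity for the sharp one-sweep contraction factor when the quadratic form and the nonsmooth term are fixed. We know of no earlier formula for the exact worst case of a method with many blocks under an arbitrary order.

\mypar{Proof technique} Our upper bound steers an auxiliary trajectory from the comparison point onto the true trajectory. We borrow this device from the shifting arguments used in differential privacy and sampling~\cite{FMTT,AC}, with the objective value in place of a divergence. The main new step is Lemma~\ref{lem:radii}. It shows by a minimum principle that the best steering has the signs required by both the upper bound and a matching example.

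\mypar{Paper organization} Section~II gives the model. Section~III recalls the algorithm and defines $\Theta$. Section~IV proves the exact bound, and Section~V evaluates it for adversarial and random orders. Section~VI applies the results to \textbf{AL--G} and its variants. Section~VII concludes. The Appendix contains the proof for the overall primal-dual method.

\section{Problem model}
\mypar{Network model} The network is a connected simple graph $G$ with $N\ge2$ nodes and an edge set $E$ of size $M$. The set $E_d$ contains both orientations of every edge, and $\Omega_i$ is the neighborhood of node $i$. We write $\mathrm{maxcut}(G)$ for the largest number of edges in a cut of $G$.

\mypar{Optimization model} Each $f_i:\R^m\to\R$ is convex, and each $\mathcal X_i\subset\R^m$ is nonempty, closed, and convex. As in~\cite{JXM}, node $i$ keeps a copy $x_i$ of $x$ and one further copy $y_{ij}$ for each $j\in\Omega_i$. The copies are tied by the constraints $x_i=y_{ij}$ and $y_{ij}=y_{ji}$.

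\mypar{Communication model} In each time slot, some node $i$ either updates $x_i$ or sends $y_{ij}$ to a neighbor $j$. If the packet arrives, node $j$ updates $y_{ji}$. Otherwise the slot is void. We assume nothing about which of these events occur. In the special case studied in~\cite{JXM}, the slots are i.i.d., the $N+2M$ actions are equally likely, and a packet on the arc $(i,j)$ arrives with probability $\pi_{ij}>0$.

\section{P--AL--G algorithm and effective length}
\subsection{Dualization}
Fix a penalty $\rho>0$ and multipliers $\mu_{(i,j)}$, $\lambda_{(i,j)}$. Let $\iota_{\mathcal X}$ be zero on $\mathcal X$ and $+\infty$ elsewhere. The augmented Lagrangian, as a function of $z=(\{x_i\},\{y_{ij}\})$, is
\begin{align}
L(z)={}&\sum_{i=1}^N (f_i+\iota_{\mathcal X_i})(x_i)+\sum_{(i,j)\in E_d}\Big[\mu_{(i,j)}^\top(x_i-y_{ij})+\frac\rho2\|x_i-y_{ij}\|^2\Big]\nonumber\\
&+\sum_{\{i,j\}\in E,\ i<j}\Big[\lambda_{(i,j)}^\top y_{ij}-\lambda_{(j,i)}^\top y_{ji}+\frac\rho2\|y_{ij}-y_{ji}\|^2\Big].\label{eq:AL}
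\end{align}
In P--AL--G, updating a variable means minimizing~\eqref{eq:AL} over that variable with the others fixed.

\subsection{An abstract model of P--AL--G}
Let $V$ be a finite set of at least two vertices, with weights $w_{vl}=w_{lv}\ge0$ and $w_{vv}=0$. For $z=(z_v)_{v\in V}$ with $z_v\in\R^m$, let
\begin{equation}\label{eq:L}
L(z)=\sum_{v\in V}h_v(z_v)+\frac12\sum_{\{v,l\}}w_{vl}\|z_v-z_l\|^2,\qquad \|z\|_\infty=\max_{v}\|z_v\|,
\end{equation}
where the second sum is over unordered pairs.

\begin{assumption}\label{as:model}
The graph of positive weights is connected. For given numbers $\alpha_v\ge0$, each function $g_v=h_v-\frac{\alpha_v}{2}\|\cdot\|^2$ is proper, closed, and convex.
\end{assumption}

The case $\alpha=0$ is plain convexity. The function~\eqref{eq:AL} has the form~\eqref{eq:L}. Its graph, the \emph{virtual graph}, replaces each edge $\{i,j\}$ of $G$ by the path $x_i,y_{ij},y_{ji},x_j$, with all weights equal to $\rho$. The multiplier terms go into the $h_v$.

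For a family $a=(a_v)$ of vectors or scalars, and for $p\in\R^m$, put
\[
d_v=\sum_l w_{vl},\qquad D_v=d_v+\alpha_v,\qquad \bar a_v=\frac1{D_v}\sum_l w_{vl}a_l,
\]
\[
J_v(p)=\mathop{\rm arg\,min}_x\Big\{g_v(x)+\frac{D_v}2\|x-p\|^2\Big\}.
\]
As a function of the block $z_v=x$, the objective is $g_v(x)+\frac{D_v}2\|x-\bar z_v\|^2$ plus terms free of $x$. A \emph{schedule} is a sequence $\sigma=(v_1,\dots,v_K)$ of vertices. It is \emph{complete} if it contains every vertex. The Gauss--Seidel method along $\sigma$ is
\begin{equation}\label{eq:GS}
z_v(k)=J_v\big(\bar z_v(k-1)\big)\ \text{ for } v=v_k,\qquad z_l(k)=z_l(k-1)\ \text{ for } l\ne v_k .
\end{equation}
Void slots are simply deleted from the schedule.

\subsection{The effective length of a schedule}
Place a mass $\nu_v$ at each vertex and read the schedule \emph{backwards}. When a vertex is read, it passes its mass to its neighbors. Formally, set $\nu(K)=\nu\in\R^V$ and, for $k=K,\dots,1$ with $v=v_k$,
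\begin{equation}\label{eq:mass}
q_k=\nu_v(k),\qquad \nu_v(k-1)=0,\qquad \nu_l(k-1)=\nu_l(k)+\frac{w_{vl}}{D_v}\,q_k\quad(l\neq v).
\end{equation}
These quantities are linear in $\nu$. Define a symmetric matrix $\Sigma$ and a vector $\beta$ by
\[
Q(\nu):=\sum_{k=1}^K\frac{q_k^2}{D_{v_k}}=\nu^\top\Sigma\nu,\qquad \sum_v\nu_v(0)=\beta^\top\nu .
\]
Each step preserves a positive fraction of the moved mass, so the entries of $\beta$ are positive. If $\alpha=0$, mass is conserved and $\beta=\one$.

\begin{definition}[Effective length]\label{def:theta}
$\Theta(\sigma)=\min\{Q(\nu):\ \nu\ge0,\ \beta^\top\nu=1\}$.
\end{definition}

If $\sigma$ omits a vertex, putting all the mass there shows that $\Theta(\sigma)=0$. Suppose that $\sigma$ is complete and $Q(\nu)=0$. Then no mass ever moves, so $\nu_{v_k}=q_k=0$ for all $k$, and $\nu=0$. Thus, for a complete schedule, $\Sigma$ is positive definite and $\Theta(\sigma)>0$.

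\section{Convergence analysis: the exact worst case}
\mypar{Statement of the result}
\begin{theorem}\label{thm:main}
Fix a connected weighted graph, moduli $\alpha_v\ge0$, and a complete schedule $\sigma$ of length $K$. Let $\Theta=\Theta(\sigma)$.
\begin{enumerate}
\item For all costs satisfying Assumption~\ref{as:model}, all $z(0)$, and all points $u$,
\begin{equation}\label{eq:main}
L(z(K))\le L(u)+\frac{\|z(0)-u\|_\infty^2}{2\Theta}.
\end{equation}
\item Let $m\ge1$ and $R>0$. There are numbers $b_v\ge0$ with $\sum_vb_v=R/\Theta$, and a point $z(0)$ with $\|z(0)\|_\infty=R$, such that the following holds. For the costs $h_v(x)=b_v\|x\|+\frac{\alpha_v}2\|x\|^2$, the point $u=0$ minimizes $L$ and \eqref{eq:main} is an equality.
\item $1/\Theta=\beta^\top\Sigma^{-1}\beta$.
\end{enumerate}
\end{theorem}

\mypar{Remark} Take one edge of weight one, $\alpha=0$, and the schedule $1,2,1,2,\dots$ of length $K\ge2$. Then $q_k=1$ for $k<K$, and we can make $q_K=0$, so $\Theta=K-1$. Let $h_1=0$. For $K=2s+1$, \eqref{eq:main} is the bound $R^2/(4s)$ for $s$ proximal steps on $h_2$~\cite{THG}. For $K=2s+2$, it is the bound $R^2/(4s+2)$ for $s$ gradient steps on the Moreau envelope of $h_2$~\cite{DT}.

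\mypar{Auxiliary Lemmas} The first lemma bounds the price of an update made with a wrong neighborhood average.

\begin{lemma}\label{lem:step}
The map $J_v$ is nonexpansive. If $u'$ is obtained from $u$ by replacing $u_v$ with $J_v(p)$, then
\[
L(u')\le L(u)+\frac{D_v}2\|p-\bar u_v\|^2 .
\]
\end{lemma}
\begin{IEEEproof}
The point $x=J_v(p)$ satisfies $D_v(p-x)\in\partial g_v(x)$. For $x'=J_v(p')$, monotonicity of $\partial g_v$ gives $\|x-x'\|^2\le(p-p')^\top(x-x')$. Hence $J_v$ is nonexpansive.

The function $\phi=g_v+\frac{D_v}2\|\cdot-\bar u_v\|^2$ is $D_v$-strongly convex and has the subgradient $D_v(p-\bar u_v)$ at $x$. Therefore
\[
\phi(u_v)\ge\phi(x)+D_v(p-\bar u_v)^\top(u_v-x)+\frac{D_v}2\|u_v-x\|^2\ge\phi(x)-\frac{D_v}2\|p-\bar u_v\|^2 .
\]
Adding the terms of $L$ that do not depend on block $v$ proves the claim.
\end{IEEEproof}

For the rest of this section, $\nu$ is the minimizer in Definition~\ref{def:theta}, and $q_k$ and $\nu(k)$ are given by~\eqref{eq:mass}. Define the \emph{shifts}
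\begin{equation}\label{eq:shifts}
c_k=\frac{q_k}{D_{v_k}\Theta}\ge0,\qquad\text{so that}\qquad\sum_{k=1}^KD_{v_k}c_k^2=\frac1\Theta .
\end{equation}
Define the \emph{radii} $r(k)\in\R^V$ by $r(0)=\one$ and
\begin{equation}\label{eq:radii}
r_v(k)=\bar r_v(k-1)-c_k\ \text{ for } v=v_k,\qquad r_l(k)=r_l(k-1)\ \text{ for }l\ne v_k .
\end{equation}
Put $s_k=r_{v_k}(k-1)-\bar r_{v_k}(k-1)$. Step $k$ thus lowers the radius at $v_k$ by $s_k+c_k$.

\begin{lemma}[Balance]\label{lem:balance}
Let $v=v_k$. Let $k'$ be the next occurrence of $v$ in $\sigma$, with $k'=K+1$ if there is none. If $k'\le K$, or if $\nu_v=0$, then
\begin{align}
D_vc_k&=\sum_{k<j<k'}w_{vv_j}c_j,\label{eq:bal}\\
D_v\big(r_v(k'-1)-\bar r_v(k'-1)\big)&=\sum_{k<j<k'}w_{vv_j}s_j .\label{eq:slack}
\end{align}
\end{lemma}
\begin{IEEEproof}
In both cases $\nu_v(k'-1)=0$. Each backward step $j$ with $k<j<k'$ adds the mass $w_{vv_j}q_j/D_{v_j}$ at $v$. These amounts sum to $q_k$, and division by $\Theta$ gives~\eqref{eq:bal}. Next,
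\[
r_v(k'-1)=\bar r_v(k-1)-c_k,\qquad \bar r_v(k'-1)=\bar r_v(k-1)-\frac1{D_v}\sum_{k<j<k'}w_{vv_j}(s_j+c_j).
\]
Subtracting and using~\eqref{eq:bal} gives~\eqref{eq:slack}.
\end{IEEEproof}

\begin{lemma}[The radii decrease to zero]\label{lem:radii}
We have $s_k\ge0$ for all $k$, and
\[
\one=r(0)\ge r(1)\ge\dots\ge r(K)=0 .
\]
Moreover, $\Sigma\nu=\Theta\beta$.
\end{lemma}
\begin{IEEEproof}
We prove $s_k\ge0$ by induction. Suppose that $s_j\ge0$ for $j<k$. Then $r(k-1)\le\one$. If $k$ is the first occurrence of $v=v_k$, then $r_v(k-1)=1\ge\bar r_v(k-1)$, so $s_k\ge0$. Otherwise, apply~\eqref{eq:slack} to the previous occurrence of $v$. It expresses $s_k$ as a nonnegative combination of earlier $s_j$. This completes the induction and shows that the radii are nonincreasing.

It remains to identify $r(K)$. Run~\eqref{eq:mass} from an arbitrary $\nu'\in\R^V$, producing $\nu'(k)$ and $q_k'$. By~\eqref{eq:mass} and~\eqref{eq:radii},
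\[
\nu'(k)^\top r(k)=\nu'(k-1)^\top r(k-1)-c_kq_k' .
\]
Summing over $k$ gives $\nu'^\top r(K)=\nu'^\top\beta-\nu'^\top\Sigma\nu/\Theta$. Hence
\[
r(K)=\beta-\Sigma\nu/\Theta .
\]
The optimality conditions in Definition~\ref{def:theta} give a scalar $\gamma$ such that $\Sigma\nu\ge\gamma\beta$, with equality wherever $\nu_v>0$. Multiplying by $\nu^\top$ shows that $\gamma=\Theta$. Thus $r(K)\le0$, and $r_v(K)=0$ wherever $\nu_v>0$.

Suppose that the smallest entry of $r(K)$ is $-\delta<0$, attained at $v$. Then $\nu_v=0$, so \eqref{eq:slack} applies to the last occurrence of $v$. It gives the first inequality in
\[
-\delta=r_v(K)\ge\bar r_v(K)\ge-\delta\,\frac{d_v}{D_v}\ge-\delta .
\]
All three are therefore equalities, and the second forces $r_l(K)=-\delta$ at every neighbor $l$ of $v$. By connectivity, $r(K)=-\delta\one$. Then $\nu=0$, which contradicts $\beta^\top\nu=1$. Hence $r(K)=0$ and $\Sigma\nu=\Theta\beta$.
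\end{IEEEproof}

\mypar{Proof of Theorem~\ref{thm:main}--1} Let $R=\|z(0)-u\|_\infty$. We construct points $u(0)=u,u(1),\dots,u(K)$ such that
\begin{equation}\label{eq:inv}
\|z_l(k)-u_l(k)\|\le R\,r_l(k)\quad\text{for all }l\in V.
\end{equation}
This holds for $k=0$. Assume it for $k-1$, and let $v=v_k$. Then
\[
\|\bar z_v(k-1)-\bar u_v(k-1)\|\le R\,\bar r_v(k-1)=R\,r_v(k)+R\,c_k .
\]
Both terms on the right are nonnegative, by Lemma~\ref{lem:radii} and~\eqref{eq:shifts}. So the segment between the two averages contains a point $p$ with
\[
\|\bar z_v(k-1)-p\|\le R\,r_v(k),\qquad\|p-\bar u_v(k-1)\|\le R\,c_k .
\]
Set $u_v(k)=J_v(p)$ and leave the other blocks unchanged. By Lemma~\ref{lem:step}, \eqref{eq:inv} holds for $k$, and
\[
L(u(k))\le L(u(k-1))+\tfrac12R^2D_vc_k^2 .
\]
Since $r(K)=0$, we have $u(K)=z(K)$. Summing over $k$ and using~\eqref{eq:shifts} proves~\eqref{eq:main}.\done

\mypar{Proof of Theorem~\ref{thm:main}--2} We take $m=1$. For larger $m$, multiply all blocks by a fixed unit vector. Let $k_v$ be the first occurrence of $v$, and set
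\[
b_v=R\sum_{j<k_v}w_{vv_j}c_j=\frac{R\,\nu_v(0)}{\Theta},
\]
where the second equality follows from~\eqref{eq:mass}. Then $b_v\ge0$ and $\sum_vb_v=R/\Theta$. For the stated costs, $g_v=b_v|\cdot|$ and $L\ge0=L(0)$.

Let $u(0)=0$, and obtain $u(k)$ from $u(k-1)$ by adding $Rc_k$ to block $v_k$. We claim that
\begin{equation}\label{eq:best}
u_v(k-1)=\bar u_v(k-1)-b_v/D_v\qquad\text{for }v=v_k .
\end{equation}
At $k=k_v$, this is the definition of $b_v$. From one occurrence of $v$ to the next, both sides grow by the same amount, by~\eqref{eq:bal}. This proves the claim.

Put $z(k)=u(k)+R\,r(k)$. Then $z(0)=R\one$, $z(k)\ge0$, and $z(K)=u(K)$. Step $k$ lowers block $v_k$ by $Rs_k$, so all entries stay in $[0,R]$. By~\eqref{eq:radii} and~\eqref{eq:best},
\[
z_v(k)=\bar z_v(k-1)-b_v/D_v\qquad\text{for }v=v_k .
\]
This number is nonnegative, so it equals the soft threshold $J_v(\bar z_v(k-1))$. Thus $z(k)$ is the Gauss--Seidel trajectory~\eqref{eq:GS}.

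Fix all blocks of $u(k-1)$ except $v=v_k$. On $[0,\infty)$, $L$ is then a quadratic in the remaining block, with second derivative $D_v$. By~\eqref{eq:best}, its stationary point is $u_v(k-1)\ge0$. Hence $L(u(k))-L(u(k-1))=\frac12D_vR^2c_k^2$. Summing over $k$ gives $L(z(K))=R^2/(2\Theta)$.\done

\mypar{Proof of Theorem~\ref{thm:main}--3} Lemma~\ref{lem:radii} gives $\nu=\Theta\Sigma^{-1}\beta$. Multiply by $\beta^\top$.\done

\section{Effective length of adversarial and random schedules}
In this section $\alpha=0$, unless stated otherwise. The minimum in Definition~\ref{def:theta} is then over probability vectors.

\mypar{Statement of the result} A schedule \emph{has $T$ epochs} if it can be cut into $T$ consecutive complete pieces, of any lengths. For a linear order $\prec$ on $V$, let $d_v^+=\sum_{l\succ v}w_{vl}$ and $d_v^-=d_v-d_v^+$. A \emph{sweep} lists the vertices once, in such an order. Define
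\[
W=\sum_{\{v,l\}}w_{vl},\qquad \kappa=\max_{\prec}\ \sum_{v}\frac{(d_v^+)^2}{d_v}.
\]
Since $\sum_vd_v^+=\sum_vd_v^-=W$, every order satisfies
\begin{equation}\label{eq:loss}
\sum_v\frac{(d_v^+)^2}{d_v}=W-\sum_v\frac{d_v^+d_v^-}{d_v}=\sum_v\frac{(d_v^-)^2}{d_v}.
\end{equation}
As $d_v^+d_v^-\le d_v^2/4$, it follows that $W/2\le\kappa\le W$. For an infinite sequence of slots, let $\Theta_K$ be the effective length of the first $K$ slots.

\begin{theorem}\label{thm:length}
On every connected weighted graph:
\begin{enumerate}
\item The minimum of $\Theta$ over schedules with $T$ epochs is $T/\kappa$. Hence the exact worst-case error after $T$ epochs is $\kappa R^2/(2T)$.
\item Every cyclic schedule of $T$ sweeps has $\Theta\le2T/W$. Hence the worst case over all schedules with $T$ epochs is at most twice that of the best cyclic schedule.
\item If the slots are stationary and ergodic, and each vertex has positive probability, then $\Theta_K/K$ converges a.s.\ to a positive constant.
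\item If the slots are i.i.d., vertex $v$ has probability $p_v>0$, and $Z=\sum_vd_v/p_v$, then a.s.
\[
\Theta_K=\frac{2K}{Z}+O\big(\sqrt{K\log K}\big).
\]
Hence the worst-case error along the realized schedule is $(1+o(1))\,ZR^2/(4K)$.
\end{enumerate}
\end{theorem}

In parts 3 and 4, the upper bound on the error holds for all costs simultaneously. The costs that attain it depend on the realized schedule.

\mypar{Proof of Theorem~\ref{thm:length}--1} Running~\eqref{eq:mass} through a schedule $\sigma'$ turns a probability vector into a probability vector. So the concatenation $\sigma\sigma'$ satisfies
\begin{equation}\label{eq:super}
\Theta(\sigma\sigma')\ge\Theta(\sigma)+\Theta(\sigma').
\end{equation}
For the lower bound, it is therefore enough to treat one complete schedule.

Let $\ell_v$ be the last occurrence of $v$, and order the vertices by $\ell_v$. For a probability vector $\nu$, let $m_k=\sum_{v:\,\ell_v\le k}\nu_v(k)$. Then $m_K=1$ and $m_0=0$. If $k$ is not a last occurrence, step $k$ moves mass from a vertex that is not counted, so $m_{k-1}\ge m_k$. If $k=\ell_v$, then $m_{k-1}=m_k-q_kd_v^+/d_v$. By the Cauchy--Schwarz inequality,
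\[
1\le\sum_vq_{\ell_v}\frac{d_v^+}{d_v}\le\sqrt{Q(\nu)\,\kappa}.
\]
Thus $\Theta\ge1/\kappa$.

For equality, take an order $\prec$ that attains $\kappa$. By~\eqref{eq:loss}, the reversed order also attains $\kappa$, and
\[
\nu_v^{\prec}=\frac1\kappa\sum_{l\succ v}w_{vl}\frac{d_l^-}{d_l}
\]
defines a probability vector. Run~\eqref{eq:mass} from $\nu^\prec$ through one sweep in the order $\prec$. By induction from the last vertex to the first, the mass moved from $v$ is
\[
\nu_v^\prec+\sum_{l\succ v}\frac{w_{vl}}{d_l}\,\frac{d_l^+}{\kappa}=\frac{d_v^+}\kappa .
\]
The sweep thus contributes $1/\kappa$ to $Q$. It leaves the mass $\kappa^{-1}\sum_{l\prec v}w_{vl}d_l^+/d_l$ at $v$, which is the vector $\nu^\succ$ of the reversed order. Hence $T$ sweeps in alternating directions have $\Theta\le T/\kappa$.\done

\mypar{Proof of Theorem~\ref{thm:length}--2} Start from $\nu_v=d_v^-/W$. The same induction shows that a sweep moves the mass $d_v/W$ from $v$ and reproduces $\nu$. Each sweep contributes $\sum_vd_v/W^2=2/W$ to $Q$. Finally, $2/W\le2/\kappa$.\done

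\mypar{Proof of Theorem~\ref{thm:length}--3} The effective lengths of windows of slots form a stationary ergodic family. It is superadditive by~\eqref{eq:super}, and $0\le\Theta_K\le K/\min_vd_v$. For such a family, Kingman's theorem~\cite{Kingman} gives $\Theta_K/K\to\sup_{J\ge1}\mathrm E[\Theta_J]/J$ a.s. By ergodicity, every vertex a.s.\ occurs, so $\mathrm E[\Theta_J]>0$ for some $J$.\done

\mypar{Proof of Theorem~\ref{thm:length}--4} Let $\Delta$ be the Laplacian matrix, with $\Delta_{vv}=d_v$ and $\Delta_{vl}=-w_{vl}$ for $l\neq v$. Let $\Delta^\dagger$ be its pseudoinverse and $e_v$ the $v$-th unit vector. Let $\xi_v=d_v/(p_vZ)$, a probability vector, and put
\[
H(\nu)=(\nu-\xi)^\top\Delta^\dagger(\nu-\xi).
\]
With $v=v_k$, \eqref{eq:mass} reads $\nu(k-1)=\nu(k)-(q_k/d_v)\Delta e_v$. The vector $\nu(k)-\xi$ is orthogonal to $\one$, so it is fixed by $\Delta\Delta^\dagger$. Therefore
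\[
H(\nu(k-1))-H(\nu(k))=-\frac{2q_k}{d_v}(q_k-\xi_v)+\frac{q_k^2}{d_v}=-\frac{q_k^2}{d_v}+\frac2Z\,\frac{q_k}{p_v}.
\]
Summing over the slots, with void slots contributing zero, gives
\begin{equation}\label{eq:energy}
Q(\nu)=\frac2Z\sum_{k=1}^K\frac{q_k}{p_{v_k}}+H(\nu)-H(\nu(0)).
\end{equation}
The function $H$ is bounded on probability vectors.

Fix $K$ and take $\nu=e_l$. The vector $\nu(k)$ depends only on the slots after $k$. Given those slots, $q_k/p_{v_k}$ has mean $\sum_v\nu_v(k)=1$ and lies in $[0,C]$, where $C=1/\min_vp_v$. The Azuma--Hoeffding inequality, applied in reverse time, gives
\[
\mathrm{Prob}\Big(\Big|\sum_{k=1}^K\frac{q_k}{p_{v_k}}-K\Big|\ge2C\sqrt{K\log K}\Big)\le\frac2{K^2}.
\]
By the Borel--Cantelli lemma, a.s.\ the deviation is below $2C\sqrt{K\log K}$ for all large $K$ and all $l$. The sum is linear in $\nu$, so the same estimate holds for all probability vectors at once. Minimizing~\eqref{eq:energy} over $\nu$ finishes the proof.\done

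\mypar{Convergence of the iterates} The next corollary contains \cite[Theorem~4]{JXM}.

\begin{corollary}\label{cor:conv}
Let Assumption~\ref{as:model} hold, and let every vertex be updated infinitely often. Then $L(z(K))\to L^\star=\inf L$. If $L$ has a minimizer, then $z(K)$ converges to a minimizer and $L(z(K))-L^\star=o(1/T_K)$, where $T_K$ is the largest number of epochs in the first $K$ slots. In the setting of Theorem~\ref{thm:length}--3, this error is $o(1/K)$ a.s.
\end{corollary}
\begin{IEEEproof}
We have $\Theta_K\ge T_K/\kappa\to\infty$. So \eqref{eq:main} gives $\limsup L(z(K))\le L(u)$ for every $u$, which is the first claim.

A minimizer $z^\star$ is fixed by every update. By Lemma~\ref{lem:step}, $\|z(K)-z^\star\|_\infty$ is nonincreasing. The iterates thus have a cluster point $z^\infty$, and it is a minimizer because $L$ is lower semicontinuous. The distance to $z^\infty$ is then also nonincreasing, so $z(K)\to z^\infty$.

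Fix $k$. The slots $k+1,\dots,K$ have at least $T_K-k$ epochs. Applying~\eqref{eq:main} to them gives
\[
\limsup_{K\to\infty}T_K\big(L(z(K))-L^\star\big)\le\frac\kappa2\|z(k)-z^\infty\|_\infty^2 .
\]
Now let $k\to\infty$. The last claim follows in the same way from Theorem~\ref{thm:length}--3.
\end{IEEEproof}

\mypar{Remark on strong convexity} Suppose that $d_v/D_v\le\theta<1$ for all $v$. Every epoch moves all the mass at least once, so in~\eqref{eq:mass} it multiplies the total mass by at most $\theta$. Also, by Theorem~\ref{thm:main}, raising $\alpha$ cannot decrease $\Theta$, because it shrinks the class of costs. Hence $T$ epochs give $\Theta\ge\kappa^{-1}\sum_{t=0}^{T-1}\theta^{-2t}$, and \eqref{eq:main} becomes a linear rate.

\mypar{Remark on the norm} Bounds in expectation for i.i.d.\ orders use the distance $\sum_vd_v\|z_v(0)-z_v^\star\|^2$. For arbitrary orders, this distance gives no rate that is uniform over weighted graphs. Take the path with $w_{12}=1$ and $w_{23}=6T$. Let $h_1=h_3=0$, $h_2(x)=|x|/2$, and $z(0)=(1,0,0)$, so that the distance equals $1$. Alternating updates of vertices $2$ and $3$ bring both blocks to a common value above $1/3$. Each later sweep $1,2,3$ lowers this value by less than $1/(12T)$. After $T$ such sweeps the error is still at least $1/8$.

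\section{Application to \textbf{AL--G} and its variants}
\subsection{The primal algorithms}
\begin{corollary}\label{cor:alg}
For P--AL--G with any multipliers, any failure pattern, and any point $u$, after $T$ epochs
\begin{equation}\label{eq:alg}
L(z(K))\le L(u)+\frac{\rho\,\big(5M+\mathrm{maxcut}(G)\big)}{4T}\,\|z(0)-u\|_\infty^2 .
\end{equation}
In the i.i.d.\ model of~\cite{JXM}, a.s.
\[
\frac1{2\Theta_K}=(1+o(1))\,\frac{\rho(N+2M)}{2K}\Big(M+\sum_{(i,j)\in E_d}\frac1{\pi_{ij}}\Big).
\]
For every $G$ and every complete schedule, \eqref{eq:main} with $\alpha=0$ is an equality for some instance of~\eqref{eq:AL}, with every block of $u$ equal to the solution of~\eqref{eq:problem}. Thus \eqref{eq:alg} is attained for every $G$ and $T$. If $u$ must minimize $L$, the bound is attained up to the factor $(1+1/(\rho\Theta))^{-2}$.
\end{corollary}
\begin{IEEEproof}
We first compute $\kappa$. By scaling, take $\rho=1$, so that $W=3M$. By~\eqref{eq:loss}, we must show that the least value of the loss $\sum_vd_v^+d_v^-/d_v$ is $\frac12(M-\mathrm{maxcut}(G))$.

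Given an order, orient each virtual edge from its earlier end to its later end. Color $v$ red if $d_v^+\ge d_v^-$, and blue otherwise. Call an edge \emph{bad at $v$} if it enters a red $v$ or leaves a blue $v$. The loss at $v$ is at least $\frac12\min(d_v^+,d_v^-)$, which is half the number of edges bad at $v$. An edge whose ends have the same color is bad at one of them. If $\{i,j\}\in E$ and $x_i,x_j$ have the same color, the three-edge path between them contains such an edge. At least $M-\mathrm{maxcut}(G)$ edges of $G$ are of this kind, which proves the lower bound on the loss.

Conversely, make the $x_i$ sources on one side of a maximum cut and sinks on the other. On a cut edge, use the orientation $x_i\to y_{ij}\leftarrow y_{ji}\to x_j$, which has no loss. On any other edge, either orientation of the middle link has loss $\frac12$. Every cycle passes through some $x_i$, so the orientation is acyclic and comes from an order. Hence $\kappa=\rho(5M+\mathrm{maxcut}(G))/2$, and \eqref{eq:alg} follows.

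In the i.i.d.\ model, $x_i$ has degree $\rho|\Omega_i|$ and probability $1/(N+2M)$. The vertex $y_{ji}$ has degree $2\rho$ and probability $\pi_{ij}/(N+2M)$. Substitute these values in Theorem~\ref{thm:length}--4.

For sharpness we need an example in which the costs of the $y$ blocks are linear. Take $m=1$ and the $b_v$ of Theorem~\ref{thm:main}--2. Set $\mathcal X_i=[0,R]$, $\lambda_{(i,j)}=0$, $\mu_{(i,j)}=-b_{y_{ij}}$, and
\[
f_i(x)=\Big(b_{x_i}+\sum_{j\in\Omega_i}b_{y_{ij}}\Big)|x|+\max\{|x|-R,0\}.
\]
The solution of~\eqref{eq:problem} is $0$. For every block, $h_v(x)\ge b_vx$ on $\R$, with equality on $[0,R]$. The trajectory in the proof of Theorem~\ref{thm:main}--2 stays in $[0,R]$, and each of its steps is the block minimizer for the cost $b_vx$. So it is also the trajectory of this instance, and $L(z(K))-L(0)=R^2/(2\Theta)$.

The first-order conditions show that $L$ is minimized at $x_i=0$, $y_{ij}=-(2b_{y_{ij}}+b_{y_{ji}})/(3\rho)$. This point is within $R(1+1/(\rho\Theta))$ of $z(0)$, and its value is at most $L(0)$. The last claim follows.
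\end{IEEEproof}

\mypar{P--AL--MG} In the multi-neighbor variant of~\cite{JXM}, node $i$ transmits to all its neighbors at once, and those that receive the packet update $y_{ji}$. These blocks are pairwise nonadjacent, so updating them together is the same as updating them in sequence. The bounds~\eqref{eq:main} and~\eqref{eq:alg} apply, without the spatial independence of failures assumed in~\cite{JXM}.

\mypar{P--AL--BG} The broadcast variant of~\cite{JXM} has reliable links and no $y$ blocks. It dualizes the constraints $x_i=x_j$, and its inner loop is~\eqref{eq:GS} on $G$ itself, with weights $\rho$. Theorems~\ref{thm:main} and~\ref{thm:length} apply directly, including equality at a minimizer.

\subsection{The overall primal-dual algorithm}
Reference~\cite{JXM} supports the use of finite inner loops by simulation. The classical theory asks for summable inner errors~\cite{Rock}, and~\cite{JMX} proves linear convergence with finite inner loops for smooth, strongly convex costs. Theorem~\ref{thm:main} yields a condition that involves only the schedules.

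Write the dualized constraints as $Az=0$, where $Az$ lists the vectors $\sqrt\rho\,(z_v-z_l)$ over the edges of the virtual graph (of $G$, for \textbf{AL--BG}). Let $F(z)=\sum_i(f_i+\iota_{\mathcal X_i})(x_i)$. After rescaling the multipliers,
\[
L(z,\lambda)=F(z)+\lambda^\top Az+\tfrac12\|Az\|^2 .
\]
Start from any $\lambda^0$ and any $z^0\in\mathrm{dom}\,F$. Round $t$ applies a schedule $\sigma_t$ to $L(\cdot,\lambda^t)$, taking $z^t$ to $z^{t+1}$, and then sets
\begin{equation}\label{eq:dual}
\lambda^{t+1}=\lambda^t+Az^{t+1}.
\end{equation}

\begin{theorem}\label{thm:outer}
Suppose that the relative interiors of the $\mathcal X_i$ have a common point and that at least one $\mathcal X_i$ is bounded. Let $\mathcal X^\star$ be the solution set of~\eqref{eq:problem}.
\begin{enumerate}
\item If $\Theta(\sigma_t)\to\infty$, then $Az^t\to0$ and $\mathrm{dist}(x_i^t,\mathcal X^\star)\to0$ for all $i$. This holds, in particular, if the number of epochs in $\sigma_t$ tends to infinity at any speed.
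\item For every $T$, there is a two-node instance of \textbf{AL--BG}, with at least $T$ epochs in each round, whose primal iterates are periodic and do not approach $\mathcal X^\star$.
\end{enumerate}
\end{theorem}

\mypar{Remark} Update~\eqref{eq:dual} uses current values, whereas the implementation in~\cite{JXM} uses the last received copy of $y_{ji}$. We make no claim about that version. Over lossy links, \eqref{eq:dual} can be realized exactly with running sums, a device used for averaging in~\cite{HVD}. Node $i$ accumulates $\sum_t y_{ij}^t$ and appends this sum to its packets. The multiplier of $y_{ij}=y_{ji}$ is determined by its initial value and the two sums, and node $j$ needs it only when a packet from $i$ arrives.

\section{Conclusion}
For nonlinear Gauss--Seidel with Laplacian coupling, one computable number, the effective length, determines the worst-case error of any schedule. This turns the almost sure convergence theorem of~\cite{JXM} into an exact bound for every pattern of link failures. Counted in epochs, the worst pattern loses at most a factor of two against the best cyclic order.

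Three questions are left open. We did not treat delayed packets. For P--AL--G compared with a minimizer of $L$, the constant is shown to be sharp only as $\Theta\to\infty$. We also do not know whether Theorem~\ref{thm:outer}--1 holds without a bounded constraint set.

\appendix
\mypar{Proof of Theorem~\ref{thm:outer}--1} Below, $C$ denotes constants that do not depend on $t$, and $f^\star$ is the optimal value of~\eqref{eq:problem}. One block is bounded and the graph is connected, so
\begin{equation}\label{eq:bounded}
\|z\|_\infty\le C(1+\|Az\|)\quad\text{on }\mathrm{dom}\,F .
\end{equation}
Since $F$ has an affine minorant, $L(\cdot,\lambda)$ is coercive and has a minimizer $\hat z(\lambda)$. We use two standard facts about the augmented dual function $\psi(\lambda)=\min_zL(z,\lambda)$; see~\cite{Rock}. It is concave with the $1$-Lipschitz gradient $A\hat z(\lambda)$, and
\begin{equation}\label{eq:growth}
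L(z,\lambda)-\psi(\lambda)\ge\tfrac12\|Az-\nabla\psi(\lambda)\|^2 .
\end{equation}

Let $U$ be the linear span of $A(\mathrm{dom}\,F)$. The component of $\lambda^t$ orthogonal to $U$ is constant and has no effect, so we may assume $\lambda^t\in U$. By the relative interior hypothesis, $0$ is an interior point of $A(\mathrm{dom}\,F)$ in $U$. Choose finitely many points of $\mathrm{dom}\,F$ such that the convex hull of their images contains the ball in $U$ of some radius $\delta>0$ about $0$. Evaluating $L$ at these points gives $\psi(\lambda)\le C-\delta\|\lambda\|$ on $U$.

Hence $\psi$ has a maximizer $\lambda^\star$ on $U$. Its gradient there lies in $U$ and so vanishes. Thus $\hat z(\lambda^\star)$ is feasible and $\psi(\lambda^\star)=f^\star$. Write $\Gamma=f^\star-\psi\ge0$. By concavity, for $\lambda\in U$,
\begin{equation}\label{eq:slope}
\Gamma(\lambda)\le\|\nabla\psi(\lambda)\|\,\|\lambda-\lambda^\star\|\le C\|\nabla\psi(\lambda)\|\,(1+\Gamma(\lambda)).
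\end{equation}

Put $\gamma_t=\nabla\psi(\lambda^t)$ and $\epsilon_t=L(z^{t+1},\lambda^t)-\psi(\lambda^t)$. Apply~\eqref{eq:main} with $u=\hat z(\lambda^t)$, and use~\eqref{eq:bounded}. For large $t$ this gives
\begin{equation}\label{eq:eps}
\epsilon_t\le\eta_t\big(1+\|Az^t\|^2+\|\gamma_t\|^2\big),\qquad\eta_t=C/\Theta(\sigma_t)\to0 .
\end{equation}
By~\eqref{eq:growth}, $\|Az^{t+1}-\gamma_t\|^2\le2\epsilon_t$. Therefore $\|Az^{t+1}\|^2\le2\|\gamma_t\|^2+4\epsilon_t$, and
\[
\psi(\lambda^{t+1})-\psi(\lambda^t)\ge\gamma_t^\top Az^{t+1}-\tfrac12\|Az^{t+1}\|^2\ge\tfrac12\|\gamma_t\|^2-\epsilon_t .
\]
Let $\Phi_t=\Gamma(\lambda^t)+\frac18\|Az^t\|^2$. Once $\eta_t\le1/24$, these estimates give
\[
\Phi_{t+1}-\Phi_t\le-\tfrac14\|\gamma_t\|^2-\tfrac18\|Az^t\|^2+\tfrac32\epsilon_t\le-\tfrac1{16}\big(\|\gamma_t\|^2+\|Az^t\|^2\big)+\tfrac32\eta_t .
\]
Fix $\varepsilon>0$. By~\eqref{eq:slope}, the quantity in parentheses is bounded below by a positive constant whenever $\Phi_t\ge\varepsilon$. So, for large $t$, $\Phi_t$ falls by a fixed amount when $\Phi_t\ge\varepsilon$, and otherwise it rises by at most $\frac32\eta_t$. Hence $\limsup\Phi_t\le\varepsilon$, and so $\Phi_t\to0$.

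It follows that $Az^t\to0$ and that $\lambda^t$, $\gamma_t$, and $z^t$ are bounded. By~\eqref{eq:eps}, $\epsilon_t\to0$. Finally,
\[
F(z^{t+1})\le f^\star+\epsilon_t-(\lambda^t)^\top Az^{t+1}.
\]
By lower semicontinuity, every cluster point of $z^t$ is feasible and optimal.\done

\mypar{Proof of Theorem~\ref{thm:outer}--2} Take $m=2$, $\rho=1$, $Az=x_1-x_2$, and $f_i(x)=\max\{\|x\|-1,0\}$. Let $c\in(0,1)$, to be chosen below, and $s=\sqrt{1-c^2}$. Let $\mathcal X_1$ and $\mathcal X_2$ be the diameters of the unit disk in the directions $(1,0)$ and $(c,-s)$. Then $\mathcal X^\star=\{0\}$. Let $\Pi$ be the projection onto the line containing $\mathcal X_2$.

Consider states near the origin of the form $x_1=(a/s,0)$, $x_2=\Pi x_1$, $\lambda=\ell\,(s,c)$. The update of node $1$ replaces $a$ by $c^2a-s^2\ell$, and the update of node $2$ restores $x_2=\Pi x_1$. One sweep therefore multiplies $a+\ell$ by $c^2$. The dual update replaces $\ell$ by $a+\ell$. A round with $j$ sweeps thus acts on $(a,\ell)$ by the matrix $B(c^{2j})$, where
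\[
B(q)=\begin{pmatrix}q&q-1\\ q&q\end{pmatrix}.
\]
Use rounds with $T$, $T$, and $20T$ sweeps, periodically, and put $q=c^{2T}$. The matrix $P=B(q^{20})B(q)^2$ has determinant $q^{22}$ and trace $q^{20}(8q^2-4q)-2q^2$. Hence
\[
\det(I+P)=1-2q^2+q^{20}(9q^2-4q).
\]
This equals $1$ at $q=0$. At $q=0.9$ it is negative, because $0.9^{20}<0.13$ and $3.69\cdot0.13<0.62$. So, for some $c\in(0,1)$, $P$ has the eigenvalue $-1$.

Start from a sufficiently small nonzero eigenvector, so that the endpoints of the diameters are never reached. The state changes sign every three rounds. If $a$ were zero after every round, $\ell$ would be constant and hence zero, a contradiction. So $x_1^t$ is periodic and not identically zero.\done

\end{document}
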